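\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\D}{\mathcal D}
\newcommand{\Pt}{\mathcal P}
\newcommand{\ep}{\varepsilon}
\newcommand{\Aut}{\mathrm{Aut}}

\begin{document}
\title[Flag-transitive $2$-$(k^2,k,\lambda)$ designs]{A short proof of the classification of the flag-transitive $2$-$(k^{2},k,\lambda)$ designs, with $\lambda\mid k$, of almost simple type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05B05; 05B25; 20B25}

\begin{abstract}
Montinaro's classification of the $2$-$(k^2,k,\lambda)$ designs, with $\lambda\mid k$, having a flag-transitive almost simple group is proved by counting root elements and subspaces. Primitive prime divisors are not used, and the designs on $144$ points are determined by hand.
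\end{abstract}
\maketitle

\section{Introduction and Main Result}

A $2$-$(v,k,\lambda)$ \emph{design} $\D$ consists of a set $\Pt$ of $v$ points and a set of $k$-subsets of $\Pt$, the \emph{blocks}, such that any two points lie in exactly $\lambda$ blocks. We always assume $2<k<v$. A \emph{flag} is an incident point-block pair, and a group of automorphisms is \emph{flag-transitive} if it has a single orbit on flags.

The flag-transitive designs with $\lambda=1$ were classified, up to the one-dimensional affine case, in the project announced in \cite{BDDKLS}; the groups of Lie type were completed by Saxl \cite{Saxl}. Montinaro and Francot \cite{MF} began the study of the parameters $v=k^2$, $\lambda\mid k$, which generalize those of affine planes, and reduced the almost simple case to the classical groups. Montinaro \cite{Mo} then settled that case. More recently, Xiong and Guan \cite{XG} treated the socle $PSL_n(q)$ under the weaker hypothesis of block-transitivity, with the help of a computer. We give a new proof of the main theorem of \cite{Mo}.

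\begin{theorem}[Montinaro]\label{main}
Suppose that an almost simple group $G$ acts flag-transitively on a $2$-$(k^2,k,\lambda)$ design $\D$, where $\lambda\mid k$. Then, up to isomorphism, one of the following holds:
\begin{enumerate}
\item $\D$ is the $2$-$(36,6,2)$ design of \cite{MF} and $PSL_2(8)\trianglelefteq G\le P\Gamma L_2(8)$.
\item $\D$ is one of the three $2$-$(36,6,6)$ designs of \cite{MF} and $G\cong P\Gamma L_2(8)$.
\item $\D$ is the $2$-$(144,12,3)$ design of Example \ref{ex} and $G\cong PSL_3(3)$.
\item $\D$ is the $2$-$(144,12,6)$ design of Example \ref{ex} and $G\cong PSL_3(3):Z_2$.
\end{enumerate}
\end{theorem}

In particular, the designs in (3) and (4) are those constructed by cosets in \cite{Mo}.

The proof in \cite{Mo} relies on the classifications of the linear groups with primitive prime divisors and of the overgroups of Singer cycles, on a study of block stabilizers and of novelties, on several Diophantine theorems, and on a computer search. Of these we keep one theorem of Ljunggren. As in \cite{Mo}, we quote the results of \cite{MF} and the known lists of maximal subgroups. No lemma of \cite{Mo} is assumed.

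Our tool is Lemma \ref{count}: $k+1$ divides the size of every subset of $G\setminus G_x$ normalized by the point stabilizer $G_x$, and of every similar set of geometric objects. Since $k+1$ is coprime to $v$, the factors shared with $v$ can be cancelled, and what is left is nearly always smaller than $\sqrt v$. Comparing a subdegree with $\sqrt v$ is the method of \cite{Saxl}, also used in \cite{Mo,XG}. The treatment of parabolic subgroups and several of the numbers below are essentially Saxl's. The saving comes from counting sets invariant under the whole of $G_x$, so that outer automorphisms and novelties need almost no attention.

Section 2 constructs the designs on $144$ points and Section 3 collects the tools. Sections 4 and 5 reduce the problem to $PSL_3(3)$, which is dealt with in Section 6.

\section{Examples}

In this section $X=SL_3(3)$ and $A=\Aut(X)=X:\langle\sigma\rangle$. Let $\Pt$ be the set of $3\times3$ matrices over $GF(3)$ with characteristic polynomial $z^3-z-1$, taken modulo addition of scalars. The field generated by such a matrix $\alpha$ contains exactly three of them, $\alpha$ and $\alpha\pm1$. So $\Pt$ can be identified with the set of the $144$ Sylow $13$-subgroups of $X$. The group $X$ acts by conjugation, with $X_\alpha\cong13:3$, and $\sigma$ acts by transposition. Put
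\[
\theta(\alpha,\beta)=\mathrm{tr}(\alpha\beta),\qquad \omega(\alpha,\beta)=\det(\alpha\beta-\beta\alpha).
\]
Both functions are well defined on $\Pt$ and $X$-invariant. The first is symmetric and $\sigma$-invariant, and the second is skew-symmetric.

Index rows and columns by $\mathbb Z_3$, and normalize the diagonal of $\alpha$ to be $(0,\delta,2\delta)$. Write $u_i=\alpha_{i,i+1}$, $w_i=\alpha_{i+1,i}$, $e_i=u_iw_i$, $\bar u=u_0u_1u_2$ and $\bar w=w_0w_1w_2$. Then $\alpha\in\Pt$ if and only if
\begin{equation}\label{mem}
\delta^2+e_0+e_1+e_2=1,\qquad \bar u+\bar w+\delta(e_0-e_2)=1,
\end{equation}
and
\begin{equation}\label{th}
\theta(\alpha,\alpha')=2\delta\delta'+\textstyle\sum_i(u_iw_i'+w_iu_i').
\end{equation}

Let $T$ be the diagonal subgroup of $X$, let $c$ be a cyclic permutation matrix, and let $\tau$ be minus the matrix of a transposition. Put $L=T\langle c\rangle\cong A_4$. The elements of $L$ fix $\delta$, the element $c$ shifts the indices of $u$ and $w$, and $T$ multiplies the pairs $(u_i,w_i)$ by signs $s_i$ with product $1$. For the involution $g\in T$ with $s_i=1$ we get
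\begin{equation}\label{inv}
\theta(\alpha,\alpha^g)=1+\delta^2+e_i .
\end{equation}
The point
\[
\alpha_0=\begin{pmatrix}0&-1&1\\0&1&1\\1&-1&-1\end{pmatrix}
\]
has $\delta=1$ and $(e_0,e_1,e_2)=(0,-1,1)$.

\begin{lemma}\label{orb}
The $X_\alpha$-orbits on $\Pt\setminus\{\alpha\}$ are the fibres of $(\theta,\omega)(\alpha,\cdot)$. The values $(1,0)$, $(1,\pm1)$, $(2,\pm1)$ give five orbits of length $13$, and $(0,0)$, $(2,0)$ give two of length $39$.
\end{lemma}

\begin{proof}
By \eqref{mem}, $c$ fixes six points: those with $\delta=\pm1$ and $(u_i,w_i)$ constantly $(1,0)$, $(0,1)$ or $(-1,-1)$. Let $\alpha$ be the one with $\delta=1$ and $u_i=w_i=-1$. Another such point $\alpha'$ has $\theta=2\delta'$ and $\omega=w_0'-u_0'$, which gives the first five values. The Frobenius kernel of $X_\alpha$ is semiregular on $\Pt\setminus\{\alpha\}$. So these five points represent the orbits of length $13$, and two orbits of length $39$ remain. Finally, $\omega$ vanishes on a pair swapped by an involution, so $(0,0)$ and $(2,0)$ occur by \eqref{inv} applied to $\alpha_0$.
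\end{proof}

Call a $12$-set $B\subset\Pt$ \emph{balanced} if, for $\alpha\in B$, the function $\theta(\alpha,\cdot)$ takes the values $0,1,2$ on $B\setminus\{\alpha\}$ exactly $3,3,5$ times, respectively.

\begin{lemma}\label{A4}
Every balanced $L$-orbit is conjugate under $N_A(L)$ to $B_0=\alpha_0^L$. The stabilizer of $B_0$ in $N_A(L)$ is $L$.
\end{lemma}

\begin{proof}
Let $\alpha^L$ be balanced. Since $\theta(\alpha,\alpha^g)=\theta(\alpha,\alpha^{g^{-1}})$ and $3,3,5$ are odd, the three involutions give three different values. By \eqref{inv} and \eqref{mem} we have $\delta\ne0$, and after a shift $e_0=0$ and $e_2=-e_1\neq0$. By \eqref{mem} again, either $\delta e_1=1$ and $u_0=w_0=0$, or $\delta e_1=-1$ and $\{\bar u,\bar w\}=\{-1,0\}$.

The elements of order $3$ give the values $2+\sum s_i(u_iw_{i+1}+w_iu_{i+1})$, and the term $i=1$ vanishes because $e_1+e_2=0$. In the first case all these values are $2$, so the orbit is not balanced. The second case, with its shifts, describes $48$ points. They form four $L$-orbits, distinguished by $(\delta,\bar u)$, one of which is $B_0$. As $\sigma$ changes only $\bar u$ and $\tau$ changes $\delta$, the group $N_A(L)/L=\langle\sigma,\tau\rangle L/L$ permutes these four orbits regularly.
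\end{proof}

\begin{example}\label{ex}
$(\Pt,B_0^X)$ is a $2$-$(144,12,3)$ design, flag-transitive under $X$ and not preserved by $A$. Moreover, $(\Pt,B_0^A)$ is a $2$-$(144,12,6)$ design, flag-transitive under $A$.
\end{example}

\begin{proof}
For $(\theta,\omega)(\alpha_0,\alpha_0^g)$, the involutions $g\in L$ give $(0,0),(1,0),(2,0)$. The four inverse pairs of elements of order $3$ give $(0,0)$ twice, $(2,0)$ twice, $(1,\pm1)$ and $(2,\pm1)$. Thus $B_0$ contains one thirteenth of each orbit in Lemma \ref{orb}. Hence $B_0^X$ is a flag-transitive $2$-design with $\lambda=r/13$, where $r$ is the number of blocks on a point.

The stabilizer of $B_0$ in $X$ contains $L$ with index $1$ or $3$. In the latter case it would normalize $T$, whereas $N_X(T)\cong S_4$. So it is $L$, and $r=39$. By Lemma \ref{A4} the stabilizer of $B_0$ in $A$ is also $L$, and the remaining assertions follow.
\end{proof}

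\section{Preliminary Reductions}

From now on $\D$ and $G$ are as in Theorem \ref{main} and $X$ is the socle of $G$. Fix a flag $(x,B)$ and put
\[
H=G_x,\qquad H_0=H\cap X,\qquad v=k^2,\qquad R=k+1 .
\]
For a prime $s$, the $s$-part of an integer $m$ is denoted by $m_s$. The first lemma is standard.

\begin{lemma}\label{basic}
There are $r=\lambda R$ blocks on a point and $b=\lambda kR$ blocks in all. Every $H$-orbit $\Delta\neq\{x\}$ satisfies $|\Delta|=R\,|B\cap\Delta|$. Moreover, $H$ is maximal in $G$ and $|H|^3>|G|$.
\end{lemma}

\begin{proof}
The values of $r$ and $b$ follow from $r(k-1)=\lambda(v-1)$ and $bk=vr$. Counting the incidences between $\Delta$ and the blocks on $x$ gives $\lambda|\Delta|=r|B\cap\Delta|$. In a non-trivial system of imprimitivity, both the size and the number of the classes would be $1$ modulo $R$, forcing $v>R^2$. Finally, $|H|^2\ge R^2>v$.
\end{proof}

\begin{lemma}\label{count}
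Let $\Sigma$ be a finite $H$-set with an $H$-equivariant map to $\Pt\setminus\{x\}$. Then $R$ divides $|\Sigma|$. This applies to every subset of $G\setminus H$ normalized by $H$. Furthermore, if $R$ divides $Mv^j$, where $M\geq1$ and $j\ge0$, then $R\mid M$ and $M^2>v$.
\end{lemma}

\begin{proof}
Each orbit on $\Sigma$ maps onto an orbit whose length is divisible by $R$. For a subset of $G\setminus H$, use the map $g\mapsto x^g$. The last assertion holds because $(R,v)=1$ and $R^2>v$.
\end{proof}

We quote three results.

\begin{theorem}[Ljunggren \cite{Lj}]\label{Lj}
If $y\ge2$, $n\ge3$ and $(y^n-1)/(y-1)$ is a square, then $(y,n)=(7,4)$ or $(3,5)$.
\end{theorem}

\begin{theorem}[{Montinaro and Francot \cite[Theorem 1.1 and Section 3]{MF}}]\label{MF}
$X$ is a classical group other than $PSU_3(3)\cong G_2(2)'$. If $X\cong PSL_2(8)\cong{}^2G_2(3)'$, then (1) or (2) of Theorem \ref{main} holds.
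\end{theorem}

Accordingly, we assume that $X$ is not $PSL_2(8)$ or $PSU_3(3)$, and that it is one of $PSL_n(q)$ $(n\ge2)$, $PSU_n(q)$ $(n\ge3)$, $PSp_n(q)$ $(n\ge4$, $(n,q)\ne(4,2))$ and $P\Omega_n(q)$ $(n\ge7)$. Here $q=p^f$, and $V$ is the natural module. We write $PSL^\ep_n$, with $\ep=\pm1$, for the linear and unitary groups. Types and orders of subgroups are as in \cite{KL,BHRD}.

The next statement is Aschbacher's theorem (see \cite{KL,BHRD}), shortened by means of the lists of maximal subgroups with $|H|^3\ge|G|$ in \cite{AB} and \cite[Theorems 1.1--1.4]{YLLC}. Conditions that we do not need are omitted. In particular, those lists are not used to restrict case (c).

\begin{theorem}\label{list}
Up to conjugacy in $\Aut(X)$, either $H$ is parabolic or one of the following holds:
\begin{enumerate}[\rm(a)]
\item $H$ stabilizes a pair of opposite parabolic subgroups. The types are $GL_a\oplus GL_{n-a}$ and $GL_{n/2}\wr S_2$ in $PSL_n(q)$, $GL_{n/2}$ in the other groups, and $GL_3\times GL_1$ in $P\Omega_8^+(q)$.
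\item $H$ stabilizes a decomposition $V=U\perp U'$; or $q$ is even and $H$ is of type $Sp_{n-2}(q)$ in $\Omega^\pm_n(q)$ or of type $O_n^\pm(q)$ in $Sp_n(q)$.
\item $H$ permutes $t\ge3$ summands of $V$ of dimension $m=n/t$, pairwise orthogonal if $X$ preserves a form.
\item $H$ is a field extension subgroup of type $GL^\ep_{n/t}(q^t)$ or $Sp_{n/t}(q^t)$ with $t$ prime, $O_{n/2}(q^2)$, or $GU_{n/2}(q)$.
\item $H_0$ is the centralizer in $X$ of a field or graph-field automorphism of order $\ell\in\{2,3\}$, and is defined over $GF(q_0)$, where $q=q_0^\ell$.
\item $X=PSL_n^\ep(q)$ and $H$ is of type $Sp_n(q)$, or of type $O_n(q)$ with $q$ odd and $n\geq3$.
\item $H$ is of type $G_2(q)$ in $\Omega_7(q)$, $Sp_6(q)$ or $P\Omega_8^+(q)$; $Sz(q)$ in $Sp_4(q)$; $GU_3(q)\times GU_1(q)$ in $P\Omega_8^+(q)$; or $Sp_2(q)\otimes Sp_6(q)$ in $P\Omega_{12}^+(q)$.
\item $(X,H_0)$ is in Table \ref{tab}.
\end{enumerate}
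\end{theorem}

\begin{table}[ht]
\caption{The remaining pairs, with $v$ or with a prime $s$ such that $v_s=s$.}\label{tab}
\small
\begin{tabular}{|l|l|l|}
\hline
$X$&$H_0$&$s$ or $v$\\ \hline
$PSL_2(p)$&$A_4,\ S_4,\ A_5$&$s=p$\\
$PSL_2(9),\ PSL_2(49)$&$A_5$&$v=6,\ 980$\\
$PSL_3(4),\ PSL_3(7)$&$A_6,\ 3^2{:}Q_8$&$s=7,\ 19$\\
$PSL_4(2)$&$A_7$&$v=8$\\
$PSL_4(5),\ PSL_4(7),\ PSL_5(3)$&$2^4.A_6,\ PSU_4(2),\ M_{11}$&$s=31,\ 19,\ 13$\\
$PSU_3(5)$&$3^2{:}Q_8,\ PSL_2(7),\ M_{10},\ A_7$&$v=1750,\ 750,\ 175,\ 50$\\
$PSU_3(11),\ PSU_4(7),\ PSU_9(2)$&$A_6,\ 2^4.S_6,\ J_3$&$s=37,\ 43,\ 43$\\
$PSU_4(3)$&$2^4.A_6,\ PSL_3(4),\ A_7$&$v=567,\ 162,\ 36^2$\\
$PSU_4(5)$&$A_7,\ PSU_4(2)$&$s=13$\\
$PSU_5(2)$&$PSL_2(11)$&$v=144^2$\\
$PSU_6(2)$&$PSU_4(3).2,\ M_{22}$&$v=1408,\ 144^2$\\
$PSp_4(3)$&$2^4.A_5$&$v=27$\\
$Sp_4(4)$&$5^2{:}D_8,\ 17{:}4$&$v=4896,\ 120^2$\\
$PSp_4(5)$&$2^4.A_5,\ A_6$&$s=13$\\
$PSp_4(7)$&$2^4.S_5,\ A_7$&$s=5$\\
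$Sp_4(8)$&$7^2{:}D_8,\ 9^2{:}D_8$&$s=13$\\
$PSp_6(5),\ PSp_8(3)$&$J_2,\ 2^6.PSU_4(2)$&$s=31,\ 41$\\
$\Omega_7(q)$, $q=3,5,7$&$Sp_6(2)$ or $S_9$&$s=13,\ 31,\ 43$\\
$P\Omega^+_8(q)$, $q=3,5,7$&$\Omega_8^+(2)$, $A_{10}$ or $[2^9].SL_3(2)$&$s=13,\ 31,\ 43$\\
$\Omega_8^+(2)$&$A_9,\ D_{10}^2.2^2$&$v=960,\ 2^8\cdot3^5\cdot7$\\
$\Omega_9(3),\ P\Omega_{10}^+(3)$&$A_{10},\ A_{12}$&$s=41$\\
$Sp_8(2)$&$S_{10}$&$s=17$\\
$\Omega_{10}^-(2)$&$M_{12},\ A_{12}$&$s=17$\\
$\Omega_{12}^-(2),\ Sp_{12}(2)$&$A_{13},\ S_{14}$&$s=31$\\
$\Omega_n^\pm(2)$ or $Sp_n(2)$, $14\le n\le22$&socle $A_{n+1}$ or $A_{n+2}$&$s=127$\\ \hline
\end{tabular}
\end{table}

Some small types are moved to (b). For $q$ odd, the types $Sp_2\wr S_2$ and $Sp_2(q^2)$ in $PSp_4(q)\cong\Omega_5(q)$ are stabilizers of non-singular points; for $q$ even they are conjugate to $O_4^\pm(q)$. The type $Sp_4(q)$ in $PSL_4^\ep(q)\cong P\Omega_6^\ep(q)$ is also the stabilizer of a non-singular point. In $P\Omega_8^+(q)$, triality takes the types $GU_4$ and $Sp_2\otimes Sp_4$ and the spin subgroups into (b), and the extraspecial normalizers into (c).

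The \emph{long root elements} of $X$ are its transvections or, in the orthogonal case, its Siegel transformations. Their number $N$ is
\[
\frac{(q^n-\ep^n)(q^{n-1}-\ep^{n-1})}{q-\ep},\qquad q^n-1,\qquad \frac{(q^m-\ep)(q^{m-2}+\ep)(q^{n-2}-1)}{q^2-1}
\]
for $PSL_n^\ep(q)$, $PSp_n(q)$ and $P\Omega^\ep_{n}(q)$ with $n=2m$, respectively. Thus $N<2q^{e}$, where $e=2n-2$, $n$ and $2n-6$, respectively; the last bound also holds for $n$ odd. These elements generate $X$ and, unless $X=Sp_4(2^f)$, form a normal subset of $G$. With that exception, Lemma \ref{count} shows that $R$ divides the number of those outside $H$. In particular,
\begin{equation}\label{crude}
v<N^2 .
\end{equation}

\section{Reduction to the case $p\mid k$}

The aim of this section is to exclude the parabolic subgroups. It then follows from Tits' Lemma \cite[(1.6)]{Se} that $p\mid v$, so that powers of $p$ may be cancelled in Lemma \ref{count}. We write $[a,j]$ for the number of $j$-subspaces of $GF(q)^a$, and $[a]=[a,1]$.

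\begin{proposition}\label{par}
$H$ is not parabolic.
\end{proposition}

\begin{proof}
Suppose first that $H_0$ is conjugate to its opposite. The number of points opposite to $x$ is a power of $p$, hence so is $R$. The nodes deleted to obtain $H_0$ form one $H$-orbit, of size $j\le3$. Let $q_1$ be the order of the root group at such a node. The double cosets of the corresponding reflections give an $H$-invariant set of $jq_1h$ points, with $p\nmid h$. Thus $R\le jq_1$.

If $X$ has rank at least $2$, then $v>(jq_1)^2$. Indeed, the unipotent radical has order at least $(jq_1)^2$, except possibly in $PSL_3(q)$, where $v=(q+1)(q^2+q+1)>4q^2$. So $X$ has rank $1$, and $q_1=k^2-1$ is a prime power. Then $k=3$ and $X=PSL_2(8)$, which is excluded. Two actions remain.

Let $X=PSL_n(q)$ act on the $i$-subspaces, with $i<n/2$.

If $i=1$, then $(n,q,k)=(5,3,11)$ or $(4,7,20)$ by Theorem \ref{Lj}. In the first case $13\nmid b$, so $G_B$ has an element of order $13$. It fixes only four points, and so cannot preserve an $11$-set. In the second case $|G_B|$ is divisible by $19\cdot7^5$. An element of order $19$ fixes a unique point and is irreducible on a complementary plane, so $B$ spans $PG_3(7)$. Then a Sylow $7$-subgroup of $G_B$ is faithful on $B$, whereas $7^5\nmid20!$.

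If $i=2$, let $2h\geq4$ be the even one of $n$ and $n-1$. Then $(q^{2h}-1)/(q^2-1)$ divides $v$ and is coprime to its cofactor, so it is a square. This is false for $h=2$, and for $h\ge3$ by Theorem \ref{Lj}.

Let $i\ge3$. There are $q^{j^2}[i,j][n-i,j]$ subspaces meeting $x$ in codimension $j$. Taking $j=1$ gives $R_p\le q$ and
\[
q^{i(n-i)}<v<R^2<q^{2n+2}/(q-1)^4 .
\]
Hence $i=3$, and either $n\in\{7,8\}$, or $q=2$ and $n\in\{9,10\}$. In the latter case $v_{73}=73$. In the former, $j=3$ gives $R\le q[n-3,3]$, and the square of this number is less than $v=[n,3]$.

Finally, let $X=P\Omega_{2m}^+(q)$, with $m\geq5$ odd, act on one family of maximal singular subspaces. Of these, $q[m,2]$ meet $x$ in codimension $2$, and $q^{(m-1)(m-2)/2}[m]$ meet it in a point. So $R\le q[m]<2q^m$, while $v=\prod_{i=1}^{m-1}(q^i+1)$. Thus $m=5$ and $v=(q+1)^2(q^2-q+1)(q^2+1)(q^4+1)$. But $q^2-q+1$ is not a square and is coprime to the last two factors.
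\end{proof}

\section{Reduction to the case $X\cong PSL_3(3)$}

We go through Theorem \ref{list}. Each time we choose a set $\Sigma$, cancel from $|\Sigma|$ factors dividing a power of $v$, and compare the result with $\sqrt v$. The few degrees that survive are then tested for being squares.

\begin{lemma}\label{la}
Case {\rm(a)} does not occur.
\end{lemma}

\begin{proof}
Let $P^\pm$ be the two parabolic subgroups, and let $u$ be the order of their unipotent radicals. The non-identity elements of the two radicals form a set $\Sigma$, so $R\mid2(u-1)$. On the other hand, $v=u|X:P^+|/\delta>u^2/2$, where $\delta\in\{1,2\}$. Hence $R>2u/3$, and $k=u-2$ or $2u-3$.

Recall that $p\mid k$. If $p=2$, then $k=u-2$ and $u/\delta=v_2=4$. So $u=8$, $|X:P^+|=9$ and $X=PSL_2(8)$, which is excluded. Otherwise $p=3$, $k=2u-3$ and $u=v_3=9$, so that $|X:P^+|=25\delta$. But $u=9$ forces $|X:P^+|=10$ or $13$.
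\end{proof}

\begin{lemma}\label{lb}
Case {\rm(b)} does not occur.
\end{lemma}

\begin{proof}
Let $V=U\perp U'$, with $a=\dim U\le a'=\dim U'$. Take isometric non-degenerate subspaces $W\le U$ and $W'<U'$. Exchanging $W$ and $W'$ gives a new decomposition of the same type, that is, a point other than $x$. So Lemma \ref{count} applies to the set of pairs $\{W,W'\}$ of a given kind. The only type here that is preserved by triality is $O_4^+(q)\wr S_2$. It has $v=q^8(q^2+1)^2(q^4+q^2+1)/4$, which is not a square.

If $X$ is unitary, take $\dim W=1$. Then $R$ divides $(q^a-(-1)^a)(q^{a'}-(-1)^{a'})/(q+1)^2\le q^{n-2}$, whereas $v>q^{2n-4}$.

If $X$ is symplectic, with $n\ge6$, take $\dim W=2$. Then $R$ divides $(q^a-1)(q^{a'}-1)/(q^2-1)^2<2q^{n-4}$, whereas $v>q^{aa'}/2\ge q^{2n-4}/2$.

Let $X$ be orthogonal. We use that $|O_j(q)|/q^{j(j-1)/2}$ is less than $2$ for $j\ge3$ and greater than $1.28$ for $j\ge7$. If $a\ge3$, take hyperbolic planes. Then $R$ divides the product of the numbers of singular points of $U$ and $U'$. These are at most $\frac94q^{a-2}$ and $\frac94q^{a'-2}$, so
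\[
q^{aa'}/7<v<26q^{2n-8},\qquad\text{that is,}\qquad q^{(a-2)(a'-2)+4}<182 .
\]
This is impossible, as the exponent is at least $6$, and at least $8$ when $q$ is even.

If $a\le2$ and $q$ is odd, take $\dim W=1$. Each of the two classes of non-singular points has size $q^{j-1}(q^j\mp1)/2$ in dimension $2j$, and the two sizes are $q^j(q^j\pm1)/2$ in dimension $2j+1$. For $a=1$, put $y=q^{(n-1)/2}\ge9$. Then $R\le(y+1)/2$, whereas $v\ge y(y-1)/2$. For $a=2$ we get $R\le(q+1)(q^{a'/2}+1)/2$, whereas $v>q^{2a'}/4$ and $a'\ge5$.

Let $q$ be even. If $a=2$, then $v_2=q^{a'}/2$ is not a square, since $a'$ is even. In the remaining types $n=2m$, and $v$ is $q^{m-1}(q^m\pm1)$ or $q^m(q^m\pm1)/2$. So $q^m\pm1$ is a square. This gives $q^m=8$, $v=36$, $R=7$, and $X=PSU_4(2)$ or $Sp_6(2)$. In the first case $7\nmid|G|$. In the second, $H\cong S_8$ is transitive on $r$ blocks, where $7\mid r$ and $r\mid42$. But $A_8$ has no proper subgroup of index dividing $42$ \cite{At}.
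\end{proof}

\begin{lemma}\label{lc}
Case {\rm(c)} does not occur.
\end{lemma}

\begin{proof}
Suppose that $X$ is not orthogonal and $(m,q)\ne(1,2)$. Let $\Sigma$ be the set of transvections outside $H$ that are supported on two of the summands. It is non-empty and has at most $\binom t2N'$ elements, where $N'$ is the value of $N$ in dimension $2m$. So $v<\binom t2^2N'^2$.

For $PSp_n(q)$ we have $v>q^{n(n-m)/2}/t!$. Hence $(m,t,q)=(2,3,2)$ and $v=1120$. For $PSL^\ep_n(q)$ we have
\begin{equation}\label{wr}
v>\frac{q^{n(n-m)}}{t!\,(1+1/q)^t}.
\end{equation}
Hence $m=1$, $t=3$ and $v=q^3(q+\ep)(q^2+\ep q+1)/6<9(q^2-1)^2$. This leaves $v=234,1120,3875$ for $\ep=1$, and $v=63,416,1750,14749,34048$ for $\ep=-1$. If $(m,q)=(1,2)$, then $X$ is unitary by the maximality of $H$. Now \eqref{wr} and $v<N^2<2^{4n-4}$ give $n\le6$, so $v=40$, $1408$ or $157696$. None of these numbers is a square.

Let $X$ be orthogonal. If $m\ge2$, then $v=|O_n(q)|/(t!\,|O_m(q)|^t)$, and \eqref{crude} yields
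\[
q^{n(n-m)/2-4n+12}<3.2\,t!\,\gamma^t,
\]
where $\gamma=2$ for $m\ge3$ and $\gamma=2+2/q$ for $m=2$. Hence $q\le5$ and $(m,t)=(3,3)$ or $(2,4)$, or else $(m,t,q)=(2,5,2)$. If $m=1$, then $q=p$ is odd and
\[
q^{n(n-1)/2}/8<|G|<|H|^3\le(2^{n-1}n!)^3 .
\]
Hence $q=3$ and $n\le14$, or $q=5$ and $n\le8$. In all these cases $v_s=s$ for the following prime $s$:
\[
\begin{array}{c|cccccc}
q&2&2&3&3&4&5\\
n&8&10&7,8&9,\dots,14&8&7,8,9\\ \hline
s&7&17&13&41&13&31
\end{array}
\]
So $v$ is not a square.
\end{proof}

\begin{lemma}\label{ld}
In case {\rm(d)}, $X=PSL_3(3)$, $H_0\cong13:3$ and $k=12$.
\end{lemma}

\begin{proof}
If $n=2$, then $v=q(q-1)/2$. This is not a square for $q$ even. So $q$ is an odd square and $v$ is even. Since $H$ contains no transvection, $R\mid q^2-1$. Hence $R\mid(q+1)/2$, which is too small.

Let $n=mt\ge3$, where $t$ is the degree of the extension. If $g\in H_0$ is not linear over the extension field, then $\dim[V,g]\ge n/2$. If it is linear, then $[V,g]$ is a subspace over that field. Also, a reflection in $O_m(q^2)$ has a non-singular centre. So $H$ contains no long root element and $R\mid N$, except for the type $GU_m(q)$ in an orthogonal group.

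\emph{Type $GL_m^\ep(q^t)$.} Here
\[
v=\frac1t\,q^{n(n-m)/2}\prod_{i<n,\ t\nmid i}(q^i-\ep^i)>\frac{q^{n(n-m)}}{4t}.
\]
Cancelling $q^{n-1}-\ep^{n-1}$ from $N$ shows that $R$ divides $t(q^n-\ep^n)/(q-\ep)<2tq^{n-1}$. Thus $n\le4$. If $n=4$, then $v$ is even, so $R\mid(q+1)(q^2+1)$. This forces $q=2$ and $v=56$. If $n=3$, then
\[
v=q^3(q-\ep)(q^2-1)/3<9(q^2+\ep q+1)^2 .
\]
So either $\ep=1$, $q\le5$ and $v=8,144,960,4000$, or $\ep=-1$, $q=3$ and $v=288$. The only square is $144$, which is the case in the statement.

\emph{Type $Sp_m(q^t)$, $n\ge6$.} Here $q^2-1$ divides $tv$, so $R\mid t(q^n-1)/(q^2-1)$, while $v>\frac2{3t}q^{n(n-m)/2}$. Hence $q=2$ and $(n,t)=(6,3)$ or $(8,2)$. But then $v=960$ or $24192$.

\emph{Type $GU_m(q)$ in $PSp_n(q)$, $q$ odd.} Here $v=\frac12q^{m(m+1)/2}\prod_{i=1}^m(q^i+(-1)^i)$. So $R$ divides $q^m-(-1)^m$, which is less than $\sqrt v$.

\emph{Type $O_m(q^2)$ in $P\Omega_n^\ep(q)$.} Here
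\[
v=\frac{\pi}{\delta}\,q^{\lfloor m^2/2\rfloor}\prod_{i<m,\ i\text{ odd}}(q^{2i}-1)>\frac{q^{m^2}}6,
\]
where $\delta\in\{2,4\}$, and $\pi$ is $1$ for $m$ even and $q^m-\ep$ for $m$ odd. Cancel from $N$ the factor $(q^{n-2}-1)/(q^2-1)$ if $m$ is even, and $(q^m-\ep)(q^{m-2}+\ep)$ if $m$ is odd. This gives $R<\frac54q^{n-2}$. So $q^{(m-2)^2}<10$, contrary to $m\ge4$.

\emph{Type $GU_m(q)$ in $P\Omega_n^\ep(q)$, $m\ge5$.} Let $\Sigma$ be the set of long root elements $g$ for which $[V,g]$ spans a hyperbolic plane of the unitary space. These lie outside $H$. There are $I=(q^m-\ep)(q^{m-1}+\ep)$ non-zero isotropic vectors $w$. For each, there are $(q-1)q^{n-3}$ isotropic vectors whose Hermitian product with $w$ is non-zero and has trace zero. Dividing by $|GL_2(q)|$ and multiplying by $q-1$ gives $|\Sigma|=q^{n-4}I/(q+1)$. Thus $R<q^{n-2}$, whereas $v>q^{m(m-1)}/4\ge q^{2n-4}$.
\end{proof}

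\begin{lemma}\label{le}
Case {\rm(e)} does not occur.
\end{lemma}

\begin{proof}
Let $N_0$ be the number of long root elements of $H_0$. Each long root subgroup of $H_0$ has order $q_0$, and is the intersection of $H$ with a long root subgroup of $X$, of order $q$. Let $\Sigma$ consist of the elements outside $H$ of these larger subgroups. Then $R\mid N_0$ if $\ell=2$, and $R\mid N_0(q_0+1)$ if $\ell=3$. (A graph automorphism of $Sp_4(2^f)$ only doubles the count.)

Now $N_0<2q_0^e$, and $N_0<q_0^e$ in the symplectic case. Also $v>0.9\,q_0^{(\ell-1)D}/d$. Here $D$ is the dimension of the algebraic group, and $d$ is the order of the centre of the simply connected version of $X$. The number $D-2e$ equals $(n-1)(n-3)$, $n(n-3)/2$ or $(n^2-9n+24)/2$, according to the family. So $v>R^2$, unless $X=PSL_2(q)$, or $X=PSL_3(q)$ and $\ell=2$.

In the latter case $H$ is of type $GL_3^\eta(q_0)$, with $\eta=\pm1$, and
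\[
N_0=(q_0+\eta)(q_0^3-\eta),\qquad v=q_0^3(q_0^2+1)(q_0^3+\eta)/(3,q_0+\eta).
\]
Hence $R$ divides $q_0^3-\eta$, which is less than $\sqrt v$.

Let $X=PSL_2(q)$. If $\ell=3$, then $v=q_0^2(q_0^4+q_0^2+1)$ is not a square. If $\ell=2$, then $v=q_0(q_0^2+1)/d$, so $q_0$ is a square. As $R$ divides both $q_0^2-1$ and $d(v-1)$, it divides $2q_0-d$, which is less than $\sqrt v$.
\end{proof}

\begin{lemma}\label{lf}
Case {\rm(f)} does not occur.
\end{lemma}

\begin{proof}
For the type $O_n(q)$, let $\Sigma$ be the set of transvections $y\mapsto y+\mu(y,w)w$ in $X$, where $w$ is a singular vector of the orthogonal space. These lie outside $H$, since $q$ is odd. Their number is that of the non-zero singular vectors, so $R<\frac43q^{n-1}$. On the other hand,
\[
v=\frac{|SL_n^\ep(q)|}{(n,q-\ep)\,|SO_n(q)|}>\frac{0.8\,q^{n(n+1)/2-1}}{q+1}.
\]
So $n=3$. But then $R\mid q^2-1$, whereas $v=q^2(q^3-\ep)/(3,q-\ep)>q^4$.

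For the type $Sp_n(q)$, with $n=2m\ge6$, exactly $q^n-1$ transvections lie in $H$. Counting the others shows that $R$ divides $(q^n-1)(q^{n-2}-1)/(q-\ep)$. Here
\[
v=\frac{q^{m(m-1)}}{(m,q-\ep)}\prod_{i=2}^m(q^{2i-1}-\ep)>q^{2m^2-m-3},
\]
so $n=6$ or $8$. Cancelling $q^3-\ep$, we find that $R$ divides $(q^3+\ep)(q^j-1)/(q-\ep)$, with $j=4$ or $8$, respectively. This is less than $\sqrt v$ unless $X=PSL_6(2)$. In that case $v=13888$ is not a square.
\end{proof}

\begin{lemma}\label{lg}
Cases {\rm(g)} and {\rm(h)} do not occur.
\end{lemma}

\begin{proof}
Put $d=(2,q-1)$. For $G_2(q)$ in $\Omega_7(q)$ or $Sp_6(q)$ we have $v=q^3(q^4-1)/d$, so $q^2-1$ would be a square. For $Sz(q)$ we have $v=q^2(q+1)^2(q-1)$, with $q-1\equiv3\pmod4$. For $Sp_2\otimes Sp_6$ we have $v>q^{42}/8$, contrary to \eqref{crude}.

Let $X=P\Omega_8^+(q)$. Then $R$ divides $|H|$, and hence $6d^2f|H_0|$. For $G_2(q)$ we have $k=q^3(q^4-1)/d$, so cancellation gives $R\le3f(q^4+q^2+1)<k$. For $GU_3\times GU_1$ we have
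\[
v=q^9(q-1)^2(q^2+1)^2(q^3-1)/2 .
\]
If $q$ is even, the odd part of $v$ is $3$ modulo $4$. So $q$ is an odd square, and
\[
R\le12f(q+1)^2(q^2-1)(q^3+1)<q^9/2<k .
\]

In Table \ref{tab}, $v$ is a square only when $k=36$, $120$ or $144$. Then $R=37$, $121$ or $145$, and $R$ does not divide $|\Aut(X)|$.
\end{proof}

\section{Proof of Theorem \ref{main}}

It remains to determine the designs in Lemma \ref{ld}. We identify the points with the set $\Pt$ of Section 2 and return to the notation used there. Thus $G=X$ or $A$. We show that the block stabilizer is $A_4$, after which Lemma \ref{A4} applies.

By Lemma \ref{orb}, the function $\theta(x,\cdot)$ takes the values $0,1,2$ on $\Pt\setminus\{x\}$ exactly $39,39,65$ times. So every block is balanced, by Lemma \ref{basic}. Since $\theta(\alpha,\alpha)=2$, it follows that
\begin{equation}\label{sum}
\sum_{\beta\in B}\theta(\alpha,\beta)=0\qquad(\alpha\in B).
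\end{equation}

As $r=13\lambda$ divides $|H|$, we have $\lambda\mid6$. If $\lambda$ is odd, then $X$ is flag-transitive, because $|H:H_0|\le2$ and $r$ is odd; in this case put $K=X_B$. If $\lambda$ is even, then $G=A$; in this case put $K=G_B$. Then $K$ is transitive on $B$. Its order is $36$ if $\lambda\le2$, and $12$ if $\lambda=3$ or $6$.

\begin{proposition}\label{K}
$K\cong A_4$.
\end{proposition}

\begin{proof}
Suppose not. Let $U$ be the upper unitriangular group, with centre $Z=\langle1+E\rangle$, where $E$ is the matrix unit in position $(0,2)$. Let $z=\mathrm{diag}(-1,1,-1)$, and let $\rho\in A$ act on $\Pt$ by reflection in the antidiagonal. Then $N_A(Z)=U\langle T,\rho\rangle$, with $\langle T,\rho\rangle\cong D_8$. Every subgroup of order $3$ is conjugate to $Z$ or to $\langle c\rangle$. Their centralizers in $X$ have orders $54$ and $9$, and $|N_A(\langle c\rangle)|=36$. We claim that, up to conjugacy, one of the following holds:
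\[
\text{(i) }K=ZT,\qquad\text{(ii) }Z\le K\le U\langle z,\rho\rangle,\qquad\text{(iii) }K=\langle c,\tau,\sigma\rangle .
\]

Let $|K|=12$. Then $K$ is regular on $B$, and it has at least three involutions because $3,3,5$ are odd. So $K$ is an extension of a normal subgroup of order $3$ by a four-group. The four-groups in $\langle T,\rho\rangle$ are $T$ and $\langle z,\rho\rangle$, and the claim follows.

Let $|K|=36$. Then $K_x$ is conjugate to $\langle c\rangle$, so we may take $S=K_x\times Z\le U$ as a Sylow $3$-subgroup of $K$. If $S$ were not normal, then $K/O_3(K)\cong A_4$, and $K$ would lie in $X$ and centralize $O_3(K)$. This is impossible. Hence $K\le N_A(S)=U\langle z,\rho\rangle$, and the claim is proved.

\emph{Case (i).} Let $W$ be the complex $X$-module of the odd functions on $GF(3)^3$. Since $H_0$ has odd order, it fixes a non-zero vector of $W$. So $W$ shares a constituent with the permutation module on points. That module embeds in the permutation module on blocks, as the incidence matrix has rank $v$. All block stabilizers in $X$ are conjugate to $ZT$, so $ZT$ fixes a non-zero odd function. However, every vector $y$ is sent to $-y$ by some element of $ZT$. Indeed, $Z$ moves $y$ to a vector with $y_0=0$ or $y_2=0$, and $T$ negates such a vector. This is a contradiction.

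\emph{Case (ii).} The entry $\alpha_{20}$ is invariant under $U\langle z,\rho\rangle$, so it is constant on $B$. Suppose that it is non-zero. The sum of the matrices in a $Z$-orbit $\beta^Z$ is $E\beta E=\beta_{20}E$. So each of the four $Z$-orbits in $B$ contributes $\alpha_{20}\beta_{20}=1$ to \eqref{sum}, a contradiction.

Thus $\alpha_{20}=0$. Then $\alpha_{10}$ and $\alpha_{21}$ are non-zero by irreducibility, and each $\beta\in B$ has $(\beta_{10},\beta_{21})=\pm(\alpha_{10},\alpha_{21})$. Normalize the diagonals of $\alpha$ and $\beta$ to be $(a,0,-a)$ and $(a',0,-a')$. From $\mathrm{tr}\,\alpha^2=2$ we get $\alpha_{01}\alpha_{10}+\alpha_{12}\alpha_{21}=1-a^2$, and similarly for $\beta$. Hence
\[
\theta(\alpha,\beta)=2aa'\pm(2-a^2-a'^2).
\]
This is never $0$ in $GF(3)$, so $B$ is not balanced.

\emph{Case (iii).} For $\alpha\in B$, put $y=(u+w)/2$ and $h=(u-w)/2$ in $GF(3)^3$. Then \eqref{th} reads
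\[
\theta(\alpha,\alpha')=-\delta\delta'-y\cdot y'+h\cdot h'.
\]
The element $c$ shifts $y$ and $h$, and $\sigma$ negates $h$. Each conjugate of $\tau$ in $K$ swaps two coordinates of $y$ and of $h$, and negates $\delta$ and $h$. Therefore \eqref{sum} gives $\sum y_i=0$.

For $\xi\in GF(3)^3$, the product of $\xi$ with its shift is $\xi\cdot\xi-(\sum\xi_i)^2$. Its product with the vector obtained by swapping $\xi_j$ and $\xi_l$ is $\xi\cdot\xi-(\xi_j-\xi_l)^2$. If $\sum\xi_i=0$, then $(\xi_j-\xi_l)^2=-\xi\cdot\xi$. Put $\kappa=(\sum h_i)^2$, $\nu=h\cdot h$ and $\Delta_i=(h_{i+1}-h_{i+2})^2$. Using $\theta(\alpha,\alpha)=2$, we find that the values $\theta(\alpha,\alpha^g)$, for $1\ne g\in K$, are
\[
2-\kappa\ \text{(twice)},\quad 2+\nu,\quad 2+\nu+\kappa\ \text{(twice)},\quad 1+\Delta_i,\quad 1-\nu-\Delta_i\quad(i=0,1,2).
\]
If $\kappa=0$, then $\nu\in\{0,2\}$ and $\Delta_i=-\nu$, so the value $0$ does not occur. If $\kappa=1$, then the $\Delta_i$ are $0,1,1$ in some order. The value $1$ then occurs at least four times: twice as $2-\kappa$, once as $1+\Delta_i$, and as one of $2+\nu$, $\nu$, $1-\nu$. In both cases $B$ is not balanced.
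\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{MF}, either (1) or (2) holds, or Theorem \ref{list} applies. In the latter case, Proposition \ref{par} and Lemmas \ref{la}--\ref{lg} give $X=PSL_3(3)$ and $k=12$. By Proposition \ref{K}, we have $\lambda\in\{3,6\}$ and $K\cong A_4$. Then $K\le X$, and $K$ is conjugate to $L$, since its four-group can be diagonalized and $N_X(T)\cong S_4$. By Lemma \ref{A4} we may assume that $B=B_0$, after applying an element of $A$. So the block set is $B_0^G$, and Example \ref{ex} gives (3) if $G=X$ and (4) if $G=A$.
\end{proof}

\end{document}
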